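\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[On strictly nef adjoint divisors]{On strictly nef adjoint divisors in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14E30, 14C20, 13A35.}
\keywords{strictly nef divisors, Seshadri constants, positive characteristic}

\begin{abstract}
Cascini, Tanaka and Xu showed that, in positive characteristic, a strictly nef
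$\mathbb R$-divisor $L=K_X+A+B$ is ample whenever $A$ is ample and $(X,B)$ is
strongly $F$-regular. We give a short proof, which needs only sharp $F$-purity.
It rests on the observation that the Seshadri constant of $A+tL$ at any point
tends to infinity with $t$. The same argument gives their bigness theorem for
adjoint divisors of maximal nef dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, the base point free theorem turns numerical information
about an adjoint divisor into sections: on a projective klt pair $(X,B)$, a nef
$\mathbb Q$-divisor $K_X+A+B$ with $A$ ample is semiample
\cite[Theorem 3.3]{KM98}. The proof depends on Kawamata--Viehweg vanishing, which
is false in characteristic $p$. Cascini, Tanaka and Xu \cite{CTX15} nevertheless
recovered several consequences of the theorem in every dimension. This note gives
a simpler proof of their main result.

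Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$.
A \emph{pair} $(X,B)$ consists of a normal variety $X$ and an effective
$\mathbb R$-divisor $B$ such that $K_X+B$ is $\mathbb R$-Cartier.

\subsection{Strictly nef divisors}
An $\mathbb R$-Cartier divisor is \emph{strictly nef} if it has positive degree
on every curve. We prove:

\begin{thm}\label{t-main}
Let $(X,B)$ be a projective pair which is strongly $F$-regular or, more
generally, sharply $F$-pure, and let $A$ be an ample $\mathbb R$-divisor. If
$L=K_X+A+B$ is strictly nef, then $L$ is ample.
\end{thm}

The strongly $F$-regular case is \cite[Theorem 1.1]{CTX15}. As in that paper, a
rationality theorem follows.

\begin{cor}\label{c-rational}
Let $(X,B)$ be a sharply $F$-pure projective pair such that $K_X+B$ is a
$\mathbb Q$-divisor which is not nef. For any ample $\mathbb Q$-divisor $A$, the
least $\lambda$ for which $K_X+B+\lambda A$ is nef is rational.
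\end{cor}

The proof in \cite{CTX15} is the only earlier one known to us. Following Angehrn
and Siu \cite{AS95}, it isolates a point $x$ by intersecting $\dim X$ divisors,
one at a time. The intermediate schemes may be reducible and non-reduced. Each
divisor receives a separate coefficient for each power of Frobenius, given by an
$F$-threshold function, and seven conditions are carried through the induction.
Sections are then lifted from the last scheme by Fujita vanishing.

We do not construct such a scheme. Let $\pi\colon\widetilde X\to X$ be the
blow-up of $x$, with exceptional divisor $E$. Our proof has two independent
steps.
\begin{enumerate}
\item For every integer $c>0$, the divisor $\pi^*(A+tL)-cE$ is ample for
$t\gg0$ (Proposition \ref{p-blowup}). In other words, the Seshadri constant
\cite{Dem92} of $A+tL$ at $x$ tends to infinity. This involves neither $K_X+B$
nor Frobenius.
\item Let $r$ be the embedding dimension of $X$ at $x$. If $D$ is Cartier and
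$\pi^*(D-K_X-B)-(r+1)E$ is ample, then $D$ separates $1$-jets at $x$
(Proposition \ref{p-jets}). This is a single application of the trace map.
\end{enumerate}
The identity $mL-K_X-B=A+(m-1)L$ joins the two steps. The only induction on
subvarieties is Lemma \ref{l-ample}, and it concerns degrees of curves, so that
scheme structures play no role in it. No $F$-thresholds appear, and the only
vanishing theorem used is Serre's. We also never perturb $B$, which is why sharp
$F$-purity is enough.

The method of the second step is due to Musta\c{t}\u{a} and Schwede
\cite[Theorem 3.1]{MS14}, who treat smooth $X$ with $B=0$. Murayama
\cite{Mur18,Mur24} extended it to higher jets and to $F$-injective
singularities. We give the argument in full, adapted to a real boundary. Our
contribution is the first step, which makes this method applicable. The count of
sections used there is the usual one, and it appears in
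\cite[Lemma 3.2]{CTX15} as well. Like \cite{CTX15}, we deal with irrational $L$
by Diophantine approximation.

Section \ref{s-main} contains the proofs of Theorem \ref{t-main} and Corollary
\ref{c-rational}.

\subsection{Divisors of maximal nef dimension}
A curve in $X$ is \emph{movable} if it belongs to a family of curves,
parametrised by a variety, which dominates $X$. A nef divisor has \emph{maximal
nef dimension} if it has positive degree on every movable curve. Our argument
works at one point at a time (Theorem \ref{t-local}). At the geometric generic
point it gives \cite[Theorem 1.4]{CTX15}:

\begin{thm}\label{t-main2}
Let $(X,B)$ be a projective pair and let $A$ be an ample $\mathbb R$-divisor. If
$L=K_X+A+B$ is nef and has maximal nef dimension, then $L$ is big.
\end{thm}

In \cite{CTX15} this requires a second induction, carried out at two points. That
paper also records an independent proof by M\textsuperscript{c}Kernan, which we
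have not seen. We deduce Theorem \ref{t-main2} in Section \ref{s-max}.

\section{Preliminary results}

\subsection{Notation and conventions}\label{s-nc}
Varieties are integral, but not necessarily normal. Subvarieties are closed, and
all varieties and subvarieties are taken to have positive dimension. For a
projective variety $Y$, we write $N^1(Y)$ for the finite dimensional space of
$\mathbb R$-Cartier divisors modulo numerical equivalence. We use the same symbol
for a divisor and its class. A class is \emph{big} if it is the sum of an ample
class and a non-negative combination of effective Cartier divisors.

Besides Serre's theorems, asymptotic Riemann--Roch and the Hilbert--Samuel
polynomial, we use the following textbook facts. They hold in any characteristic
(see \cite[\S\S1.3, 1.4 and 2.2]{Laz04}).
\begin{itemize}
\item The ample classes and the big classes form open convex cones in $N^1(Y)$.
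\item (Kleiman) The sum of a nef class and an ample class is ample. Intersection
numbers of nef classes with subvarieties are non-negative.
\item (Kodaira) A Cartier divisor is big if its sections define a rational map
which is generically finite onto its image. In particular, the pull-back of an
ample class by a birational morphism is big.
\end{itemize}

Given a closed point $x$ of a projective variety $X$, we write $\m$ both for its
ideal sheaf and for the maximal ideal of $\MO_{X,x}$. We denote by
$\pi\colon\widetilde X\to X$ the blow-up of $\m$, and by $E$ the Cartier divisor
with $\m\MO_{\widetilde X}=\MO_{\widetilde X}(-E)$. Then $-E|_E$ is ample, and
\begin{equation}\label{e-push}
\pi_*\MO_{\widetilde X}(-sE)=\m^s\qquad\text{for all } s\gg0
\end{equation}
(see \cite[Lemma 5.4.24]{Laz04}). The point $x$ may be singular.

\subsection{Preliminaries}
We need one criterion for ampleness and one for bigness. For $N=0$, the first is
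a well known form of the Nakai--Moishezon criterion (cf.\ \cite{CP90,FM21}).

\begin{lem}\label{l-ample}
Let $Y$ be a projective variety and let $G,N\in N^1(Y)$, with $N$ nef. Suppose
that for every subvariety $W\subseteq Y$ there is a $t\ge0$, depending on $W$,
such that $(G+tN)|_W$ is big. Then $G+tN$ is ample for $t\gg0$.
\end{lem}

\begin{proof}
Fix an ample divisor $H$. We show by Noetherian induction that for every closed
subset $Z\subseteq Y$ there are $t\ge0$ and $\delta>0$ such that
\[
(G+tN-\delta H)\cdot C\ge0\qquad\text{for every curve } C\subseteq Z.
\]
This inequality survives if we increase $t$ or decrease $\delta$. We may
therefore suppose that $Z$ is a subvariety. By hypothesis, for suitable $t$ and
$\delta$, the class $(G+tN-\delta H)|_Z$ is the sum of an ample class and a
non-negative combination $\Delta$ of effective Cartier divisors. This settles the
curves not contained in $\Supp\Delta$. The induction hypothesis for
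$\Supp\Delta\subsetneq Z$ settles the others.

For $Z=Y$ we find that $G+tN-\delta H$ is nef for $t\gg0$, so $G+tN$ is ample.
\end{proof}

The second criterion is obvious when $L$ is a $\mathbb Q$-Cartier divisor. It
serves only to allow real coefficients.

\begin{lem}\label{l-big}
Let $V$ be a subvariety of a projective variety $X$ and let $L\in N^1(X)$. Let
$U\subseteq N^1(X)$ be an open set such that $mL\in U$ for some $m>0$, and
$U+tL\subseteq U$ for all $t\ge0$. If $D|_V$ is big for every Cartier divisor
$D\in U$, then $L|_V$ is big.
\end{lem}

\begin{proof}
Write $L$ as a real combination of Cartier divisors and apply Dirichlet's
theorem on simultaneous approximation to the coefficients. We obtain integers
$m_j\to\infty$ and Cartier divisors $D_j$ such that $\Gamma_j:=D_j-m_jL$ tends
to $0$ in $N^1(X)$. Fix $i$ with $m_i\ge m$ and $mL\pm\Gamma_i\in U$. For
$j\gg0$, both of the Cartier divisors
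\begin{align*}
D_i&=(mL+\Gamma_i)+(m_i-m)L,\\
D_j-D_i&=(mL-\Gamma_i+\Gamma_j)+(m_j-m_i-m)L
\end{align*}
lie in $U$, so they are big on $V$. As bigness is an open condition,
$D_i-\Gamma_j$ is also big on $V$ for $j\gg0$. Hence so is
$m_jL=(D_j-D_i)+(D_i-\Gamma_j)$.
\end{proof}

\subsection{The trace map of Frobenius}
Let $X$ be a normal variety with absolute Frobenius $F$, let $\Delta$ be an
effective Weil divisor, and put $q=p^e$. Duality for the finite morphism $F^e$
gives an isomorphism
\[
F^e_*\MO_X((1-q)K_X-\Delta)\simeq
\mathcal Hom_{\MO_X}(F^e_*\MO_X(\Delta),\MO_X)
\]
(see \cite[Section 2]{Sch09}). Evaluation at $1$ then defines the
\emph{trace map}
\[
\Tr^e(\Delta)\colon F^e_*\MO_X((1-q)K_X-\Delta)\to\MO_X.
\]
We use the same definitions of $F$-singularities as \cite{CTX15}.

\begin{defn}
A pair $(X,B)$ is \emph{sharply $F$-pure} at a closed point $x$ if
$\Tr^e(\lceil(p^e-1)B\rceil)$ is surjective at $x$ for some $e\ge1$. It is
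\emph{strongly $F$-regular} at $x$ if each effective divisor $\Theta$ admits an
$e\ge1$ for which $\Tr^e(\lceil(p^e-1)B\rceil+\Theta)$ is surjective at $x$. When
no point is named, the condition is imposed at all closed points.
\end{defn}

Taking $\Theta=0$ shows that strongly $F$-regular pairs are sharply $F$-pure. The
following fact is standard \cite{Sch08}.

\begin{lem}\label{l-iterate}
If $(X,B)$ is sharply $F$-pure at $x$, then $\Tr^e(\lceil(p^e-1)B\rceil)$ is
surjective at $x$ for infinitely many $e$.
\end{lem}

\begin{proof}
Take one such $e$, and put $q=p^e$, $R=\MO_{X,x}$ and
$\Delta=\lceil(q-1)B\rceil$. Surjectivity means that there is an additive map
$\varphi\colon R(\Delta)\to R$ with $\varphi(1)=1$ and
$\varphi(f^qg)=f\varphi(g)$ for $f\in R$. Extend $\varphi$ to the function field
by the same rule. For any Weil divisor $S$ we have
$\varphi(R(\Delta+qS))\subseteq R(S)$, since this can be checked at the points of
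codimension one, where $S$ is principal. Hence, for every $j\ge 1$, the iterate
$\varphi^j$ fixes $1$ and maps $R((1+q+\dots+q^{j-1})\Delta)$ into $R$. As
$(1+q+\dots+q^{j-1})\Delta\ge\lceil(q^j-1)B\rceil$, the exponent $je$ has the
required property.
\end{proof}

\section{Creating local positivity}

We now carry out the two steps described in the introduction. In both, $x$ is a
closed point of $X$, and $\m$, $\pi$ and $E$ are as in Subsection \ref{s-nc}.

\subsection{Blowing up a point}
The next statement and its proof are valid in every characteristic.

\begin{prop}\label{p-blowup}
Let $X$ be a projective variety and let $A,L\in N^1(X)$, with $A$ ample and $L$
nef. Suppose that $L\cdot C>0$ for every curve $C$ through $x$. Then, for every
integer $c>0$, the class $\pi^*(A+tL)-cE$ is ample for $t\gg0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{l-ample} with $G=\pi^*A-cE$ and $N=\pi^*L$. Let
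$W\subseteq\widetilde X$ be a subvariety. If $W$ is contained in $E$ or disjoint
from $E$, then $G|_W$ is already ample. Otherwise $W$ maps birationally onto a
subvariety $V\subseteq X$ through $x$. Let $d=\dim V$ and let $\mu$ be the
multiplicity of $V$ at $x$.

Choose a very ample divisor $H$ on $X$ and $\delta>0$ such that $A-\delta H$ is
ample. Intersecting $V$ with $d-1$ general members of $|H|$ through $x$ gives an
effective $1$-cycle with a component through $x$. Thus
$L\cdot H^{d-1}\cdot V>0$, and we can fix $t>0$ so large that
\[
(\delta H+tL)^d\cdot V\ \ge\ t\,\delta^{d-1}\,L\cdot H^{d-1}\cdot V\ >\ \mu c^d.
\]
Let $Q$ be a $\mathbb Q$-Cartier divisor whose class is close to $\delta H+tL$.
Then $Q$ and $A+tL-Q$ are ample, and $Q^d\cdot V>\mu c^d$. For $l$ large and
divisible,
\begin{align*}
h^0(V,lQ|_V)&=(Q^d\cdot V)\,l^d/d!+O(l^{d-1}),\\
\dim_k\MO_{V,x}/\m^{cl}\MO_{V,x}&=\mu c^d\,l^d/d!+O(l^{d-1}).
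\end{align*}
Hence $\m^{cl}\MO_V(lQ)$ has a non-zero global section for some $l>0$. It pulls
back to a non-zero section of $\MO_W(l(\pi^*Q-cE))$. Therefore
\[
(G+tN)|_W=(\pi^*Q-cE)|_W+\pi^*(A+tL-Q)|_W
\]
is the sum of an effective class and a big class, and so it is big.
\end{proof}

\subsection{Lifting jets}
Here we follow the method of \cite{MS14}.

\begin{prop}\label{p-jets}
Let $(X,B)$ be a projective pair which is sharply $F$-pure at $x$. Put
$r=\dim_k\m/\m^2$ and $c=r+1$. Let $D$ be a Cartier divisor such that
$\pi^*(D-K_X-B)-cE$ is ample. Then the restriction map
\[
H^0(X,\MO_X(D))\to\MO_X(D)_x/\m^2\MO_X(D)_x
\]
is surjective.
\end{prop}

\begin{proof}
Write $D-K_X-B$ as a real combination of very ample divisors $H_i$, and decrease
each coefficient slightly to a rational number. This gives
\[
D-K_X-B=Q+\sum a_iH_i,\qquad a_i>0,
\]
where $Q$ is $\mathbb Q$-Cartier and $\pi^*Q-cE$ is still ample. Fix an integer
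$l>0$ such that $lQ$ is Cartier. For $q=p^e$, put
\[
n_q=l\lceil q/l\rceil\qquad\text{and}\qquad
M_q=qD+(1-q)K_X-\lceil(q-1)B\rceil.
\]
We claim that for $q\gg0$:
\begin{enumerate}
\item $H^1(X,\m^{cn_q}\otimes\MO_X(n_qQ))=0$, and
\item $\MO_X(M_q-n_qQ)$ is globally generated.
\end{enumerate}
By \eqref{e-push} and the Leray spectral sequence, the group in (1) injects into
$H^1(\widetilde X,n_q(\pi^*Q-cE))$, which is zero by Serre vanishing. For (2),
consider the integral Weil divisors
\begin{align*}
R_q&:=M_q-n_qQ-\sum\lfloor qa_i\rfloor H_i\\
&\phantom{:}=K_X+\bigl(qB-\lceil(q-1)B\rceil\bigr)+(q-n_q)Q
+\sum\bigl(qa_i-\lfloor qa_i\rfloor\bigr)H_i.
\end{align*}
They are supported on a fixed divisor and their coefficients are bounded, so only
finitely many of them are distinct. By Serre's theorem,
$\MO_X(R_q+\sum\lfloor qa_i\rfloor H_i)$ is globally generated for $q\gg0$. This
proves the claim.

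By Lemma \ref{l-iterate}, we can fix $q$ such that (1) and (2) hold and the map
\[
T:=\Tr^e(\lceil(q-1)B\rceil)\otimes\MO_X(D)\colon F^e_*\MO_X(M_q)\to\MO_X(D)
\]
is surjective at $x$. By (1), and since $n_q\ge q$, every germ of $\MO_X(n_qQ)$
at $x$ agrees with a global section modulo $\m^{cq}$. By (2), the sheaf
$\MO_X(M_q)$ is a quotient of a direct sum of copies of $\MO_X(n_qQ)$, so it has
the same property. Any $u\in\MO_X(D)_x$ can therefore be written as
\[
u=T(s+w),\qquad s\in H^0(X,\MO_X(M_q)),\quad w\in\m^{cq}\MO_X(M_q)_x.
\]
Let $y_1,\dots,y_r$ generate $\m$ at $x$. By the pigeonhole principle, applied
twice, each monomial of degree $cq=(r+1)q$ in these elements is divisible by some
$(y_iy_j)^q$. Thus $w=\sum(y_iy_j)^qw_{ij}$ with $w_{ij}\in\MO_X(M_q)_x$, and
\[
u-T(s)=\sum y_iy_j\,T(w_{ij})\in\m^2\MO_X(D)_x.
\]
As $T(s)$ is a global section of $\MO_X(D)$, the proof is complete.
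\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-main}

Both theorems of the introduction come from the following local statement.

\begin{thm}\label{t-local}
Let $(X,B)$ be a projective pair and let $A$ be an ample $\mathbb R$-divisor such
that $L=K_X+A+B$ is nef. Let $x$ be a closed point at which $(X,B)$ is sharply
$F$-pure, and suppose that $L\cdot C>0$ for every curve $C$ through $x$. Then
$L|_V$ is big for every subvariety $V\subseteq X$ through $x$.
\end{thm}

\begin{proof}
Let $r=\dim_k\m/\m^2$ and consider the open set
\[
U=\{D\in N^1(X)\mid \pi^*(D-K_X-B)-(r+1)E\text{ is ample}\}.
\]
Since $L$ is nef, $U+tL\subseteq U$ for $t\ge0$. Since $mL-K_X-B=A+(m-1)L$,
Proposition \ref{p-blowup} shows that $mL\in U$ for $m\gg0$.

Let $D\in U$ be a Cartier divisor. By Proposition \ref{p-jets} and Nakayama's
lemma, $\MO_X(D)$ has global sections $s_0,\dots,s_r$ such that $s_0(x)\ne0$ and
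$s_1/s_0,\dots,s_r/s_0$ generate $\m$ at $x$. The rational map
$[s_0:\dots:s_r]\colon V\dashrightarrow\mathbb P^r$ is then defined at $x$, and
$x$ is an isolated point of its fibre. Hence this map is generically finite onto
its image, and $D|_V$ is big. By Lemma \ref{l-big}, $L|_V$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Theorem \ref{t-local} applies at every closed point, so $L$ is big on every
subvariety of $X$. Lemma \ref{l-ample}, with $G=L$ and $N=0$, shows that $L$ is
ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-rational}]
We argue as in \cite{CTX15}. The number $\lambda$ is positive, and the nef
divisor $K_X+B+\lambda A$ is not ample, because ampleness is an open condition.
By Theorem \ref{t-main}, it has degree zero on some curve $C$. Hence
$\lambda=-((K_X+B)\cdot C)/(A\cdot C)\in\mathbb Q$.
\end{proof}

\begin{rem}
In Theorem \ref{t-main} and Corollary \ref{c-rational}, it is enough that $(X,B)$
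be sharply $F$-pure outside a closed set $Z$ of dimension at most one. Indeed,
Theorem \ref{t-local} covers the subvarieties not contained in $Z$. The remaining
ones are curves, on which a strictly nef divisor is ample.
\end{rem}

\section{Proof of Theorem \ref{t-main2}}\label{s-max}

It remains to find one point at which Theorem \ref{t-local} applies.

\begin{proof}[Proof of Theorem \ref{t-main2}]
Let $K$ be an algebraic closure of the function field of $X$, and let $x$ be the
closed point of $X_K$ defined by $\spec K\to X$. Ampleness, nefness and bigness
are unaffected by the extension $k\subseteq K$. The point $x$ is smooth and lies
outside $\Supp B_K$, so $(X_K,B_K)$ is sharply $F$-pure at $x$.

Let $C\subseteq X_K$ be a curve through $x$. Spread out $C$ and $x$ over
$S=\spec R$, where $R\subseteq K$ is a finitely generated $k$-algebra. After
shrinking $S$, we obtain a flat family $\mathcal C\subseteq X\times S$ of
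geometrically integral curves, together with a section $S\to\mathcal C$. The
composite $S\to\mathcal C\to X$ is dominant by the choice of $x$. Hence any closed
fibre $\mathcal C_s$ is a movable curve in $X$, and
\[
L_K\cdot C=L\cdot\mathcal C_s>0.
\]
Theorem \ref{t-local}, with $V=X_K$, now shows that $L_K$ is big. Therefore $L$
is big.
\end{proof}

\end{document}
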